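\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\git}{/\!\!/}
\newcommand{\I}{\mathcal{I}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The intersection cohomology of quotients]{A short proof of Woolf's theorem on the intersection cohomology of quotients}
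\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F43, 14L24}

\begin{abstract}
Let a connected reductive group $G$ act linearly on a complex projective variety $X$, and let $X^{ss}$ be the semistable locus for a connected normal subgroup $N$. Woolf showed that the $G/N$-equivariant intersection complex of $X^{ss}\git N$ splits off the direct image of the $G$-equivariant intersection complex of $X^{ss}$. We give a proof which needs no resolution of singularities, slice theorem, induction or approximation of the quotient map. The projection comes from one auxiliary quotient, that of $X^{ss}\times G/B$ for a generic polarisation of the flag variety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive complex algebraic group, acting on an irreducible projective variety $X$ with a linearised ample line bundle. Fix a connected closed normal subgroup $N$ and put $H=G/N$. Stability and semistability will always refer to $N$. Thus a point of $X^{ss}$ is stable if its $N$-orbit is closed in $X^{ss}$ and its stabiliser in $N$ is finite. As in \cite{wo}, the open set $X^s$ of such points is taken to be non-empty. The group $G$ preserves $X^{ss}$, and $H$ acts on the target of the quotient map
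$$
\varphi : X^{ss}\longrightarrow Y:=X^{ss}\git N .
$$
If $X^{ss}=X^s$ then the rational intersection cohomology groups $\IH^*_H(Y)$ and $\IH^*_G(X^{ss})$ agree \cite[9.1]{bl}. Woolf \cite[Theorem 3.4 and Corollary 3.5]{wo} proved that in general the first is a direct summand of the second, and that the splitting already takes place in the equivariant derived category of $Y$. One consequence is the surjectivity of the map $H^*_G(X^{ss})\to\IH^*(Y)$ which Kirwan \cite{k3} defined for smooth $X$ and $N=G$.

The hard part of Woolf's proof is the construction of the projection, for which he needs a birational model of the action with no strictly semistable points. He resolves the singularities of $X$ equivariantly, follows semistability through the blowups, and then runs a relative version of Kirwan's inductive partial desingularisation \cite{k2}. More recently Kinjo \cite{kinjo} has shown that direct image along a good moduli space morphism preserves purity, a stronger statement from which the case $N=G$ can be recovered. His argument uses mixed Hodge modules on stacks, the \'etale slice theorem, a sequence of approximations to the quotient map and an induction on the dimension of stabilisers. Hennecart \cite{hen} obtains purity in the smooth case, again by approximation with proper maps; see also \cite{hz} for torus actions.

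Our observation is that the model need not be birational. Intersection complexes pull back along smooth maps, and the decomposition theorem gives a projection along any proper surjection, whatever the dimension of its fibres. It is therefore enough to find a variety, smooth over $X^{ss}$, on which $N$ has finite stabilisers and whose quotient maps properly onto $Y$. An open subset of $X^{ss}\times G/B$ will do, however singular $X$ may be, and checking this takes only basic invariant theory. The sheaf theory rests on two theorems of Bernstein and Lunts, both of which are also used in \cite{wo}.

We recall these theorems in \S\ref{complexes}. The inclusion is defined in \S\ref{inclusion}. In \S\ref{flag} we construct the auxiliary quotient and the projection, and prove the theorem, including its assertion about projections which come from stable resolutions.

\subsection*{Attribution}
The inclusion in \S\ref{inclusion} is Woolf's, and so is the final appeal to the endomorphisms of an intersection complex. Lemma \ref{proper} is a standard use of the decomposition theorem; for pull-backs of this kind see \cite{bbfgk,weber,huynh}. Multiplying by a flag variety to improve a quotient is known as \emph{shift desingularisation}. Teleman \cite[(1.3), (1.4)]{tel} traces it to Seshadri \cite{se}, and it is applied to Riemann--Roch numbers in \cite{ms} and to coherent cohomology in \cite{tel}. Proposition \ref{square} is a version of that construction, proved here in full. What we add is its use to split the intersection complex.

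\tableofcontents

\section{Equivariant intersection complexes}
\label{complexes}

Varieties are complex and irreducible, and constructible sheaves have rational coefficients. In this section all groups are connected and reductive. For a $G$-variety $V$ let $\D_G(V)$ be the bounded below equivariant derived category of \cite{bl}; functors between such categories are derived. A morphism $f:V'\to V$ which is equivariant for a homomorphism $G'\to G$ has a direct image $Qf_*:\D_{G'}(V')\to\D_G(V)$ with left adjoint $Qf^*$. These are compatible with composition, and are the usual $f_*$ and $f^*$ when the homomorphism is the identity \cite[\S6]{bl}. Equivariant hypercohomology $\hh^*$ is the cohomology of the direct image to a point with trivial group, so $\hh^*(Qf_*\mathcal A)=\hh^*(\mathcal A)$.

Let $\LL$ be an equivariant local system on a smooth dense invariant open subset of $V$, and $\IC_G(V;\LL)$ its perverse intersection complex \cite[\S5]{bl}. To avoid shifts we work with
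$$
\I_G(V;\LL):=\IC_G(V;\LL)[-\dim V],\qquad \I_G(V):=\I_G(V;\qq),
$$
so that $\IH^*_G(V)=\hh^*(\I_G(V))$. The complex $\I_G(V;\LL)$ lies in degrees $\geq0$, and its zeroth cohomology sheaf is the underived direct image of $\LL$. Hence $\hh^0(\I_G(V;\LL))$ is the space of invariant sections of $\LL$. In particular $\IH^0_G(V)$ is a line, spanned by the constant function $1$ on the smooth locus.

\begin{definition}
A morphism between two complexes of the form $Qf_*\I_G(V)$ is \emph{unital} if the map it induces on $\hh^0$ takes $1$ to $1$.
\end{definition}

Composites and direct images of unital morphisms are unital. We shall obtain such morphisms in three ways. The first is smooth pull-back. If $f:V'\to V$ is smooth, and equivariant for $G'\to G$, then $Qf^*\I_G(V)\cong\I_{G'}(V')$. Indeed this holds after forgetting the groups \cite[\S4.2]{bbd}, and for a connected group an equivariant perverse sheaf is determined by the underlying perverse sheaf. Adjunction gives a morphism
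\begin{equation}
\label{smooth}
\I_G(V)\longrightarrow Qf_*\I_{G'}(V'),
\end{equation}
which on $\hh^0$ is the pull-back of constant functions and so is unital.

The second is passage to a quotient with finite stabilisers.

\begin{theorem}[{\cite[9.1]{bl}}]
\label{finite}
Let $W$ be a $G$-variety on which the normal subgroup $N$ has finite stabilisers and closed orbits, and let $\psi:W\to Z$ be an affine morphism which is a geometric quotient by $N$. Then $Q\psi_*\I_G(W)\cong\I_{G/N}(Z)$.
\end{theorem}

We scale this isomorphism so that it is unital. The third source of unital morphisms is the equivariant decomposition theorem.

\begin{theorem}[{\cite[6.2.5]{bbd}, \cite[\S5]{bl}}]
\label{decomposition}
If $f:V'\to V$ is a proper morphism of $G$-varieties then $f_*\I_G(V')$ is a finite direct sum of complexes $\I_G(V_\alpha;\LL_\alpha)[-n_\alpha]$. Here the $V_\alpha\subset V$ are closed invariant subvarieties, the $\LL_\alpha$ are irreducible equivariant local systems and the $n_\alpha$ are integers.
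\end{theorem}

\begin{lemma}
\label{proper}
If $f:V'\to V$ is a proper surjective morphism of $G$-varieties then there are unital morphisms
$$
\I_G(V)\longrightarrow f_*\I_G(V')\longrightarrow\I_G(V).
$$
\end{lemma}

\begin{proof}
Decompose $f_*\I_G(V')$ as above. It lies in degrees $\geq0$, so every $n_\alpha\geq0$. Its $\hh^0$ is a line, so the class $1$ belongs to a single summand. For that summand $n_\alpha=0$ and $\LL_\alpha$ has a non-zero invariant section, whence $\LL_\alpha\cong\qq$ by irreducibility. Because $f$ is onto, the class $1$ remains non-zero over every non-empty invariant open subset of $V$. It vanishes over $V\setminus V_\alpha$, so $V_\alpha=V$. The summand is thus a copy of $\I_G(V)$. After scaling this identification, its inclusion and projection are unital.
\end{proof}

\section{Constructing the inclusion}
\label{inclusion}

We return to the map $\varphi:X^{ss}\to Y$ of the introduction. Let $\overline X\subset X\times Y$ be the closure of its graph. This is a $G$-variety containing $X^{ss}$ as an open subset. The projection $\overline\varphi:\overline X\to Y$ extends $\varphi$, so it is surjective, and it is proper since $X$ is projective.

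Let $q$ be the identity map of $Y$, regarded as a map from a $G$-variety to an $H$-variety. Define $\lambda$ to be the composite in $\D_H(Y)$
\begin{equation}
\label{lambda}
\I_H(Y)\longrightarrow Qq_*\I_G(Y)\longrightarrow Q\overline\varphi_*\I_G(\overline X)\longrightarrow Q\varphi_*\I_G(X^{ss}).
\end{equation}
The outer arrows come from (\ref{smooth}), applied to $q$ and to the open embedding $X^{ss}\subset\overline X$. The middle one comes from Lemma \ref{proper}, applied to $\overline\varphi$. All three are unital, and therefore so is $\lambda$.

\section{Adding a generic flag}
\label{flag}

We need the following facts about the reductive group $N$. Taking invariants of rational representations is exact. If $N$ acts on an affine variety $\Spec C$ then $C^N$ is finitely generated, and $\Spec C\to\Spec C^N$ is a surjection which is a geometric quotient when all orbits are closed \cite[Chapter 1, \S2]{mfk}. Finally, Matsushima's criterion says that a point whose orbit is affine has reductive stabiliser \cite{mat,ri}.

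\begin{proposition}
\label{square}
There are a $G$-variety $W$, an $H$-variety $Z$ and a commutative square of equivariant maps
\[
\xymatrix{
W \ar[r]^{\psi} \ar[d]_{p} & Z \ar[d]^{\sigma}\\
X^{ss} \ar[r]_{\varphi} & Y
}
\]
such that
\begin{enumerate}
\item[(a)] $p$ is smooth and $\sigma$ is proper;
\item[(b)] $\sigma$ is surjective;
\item[(c)] $N$ acts on $W$ with finite stabilisers and closed orbits, and $\psi$ is affine and a geometric quotient by $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$, and let $F=G/B$, with base point $o$. For $x\in X$ let $N_x$ be the stabiliser in $N$, and $S_x$ the identity component of $T\cap N_x$. Only finitely many tori $S_x$ occur. To see this, embed $X$ equivariantly in the projective space of a representation, where the stabiliser in $T$ of a point depends only on which of its weight components vanish.

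A character $\chi$ of $T$ determines a $G$-linearised line bundle $M$ on $F$, with $T$ acting on the fibre at $o$ by $\chi$. This bundle is ample for all $\chi$ in a certain open Weyl chamber of $\Hom(T,\cc^*)\otimes\qq$. The characters which are trivial on a given non-trivial subtorus lie in a proper subspace, and finitely many proper subspaces cannot cover a chamber. So we can fix $\chi$ such that $M$ is ample and
\begin{equation}
\label{generic}
\chi|_{S_x}\neq1\quad\text{whenever}\quad S_x\neq1 .
\end{equation}

We now take the quotient of $X^{ss}\times F$ with respect to $M$, relative to $Y$. Let $R=\bigoplus_{k\geq0}R_k$, where $R_k=H^0(F,M^k)$. If $U\subset Y$ is an affine open set then $\varphi^{-1}U=\Spec A$ is affine, $U=\Spec A^N$ and $\varphi^{-1}U\times F=\Proj(A\otimes R)$. Each invariant $f\in(A\otimes R_k)^N$ with $k>0$ has an $N$-invariant affine non-vanishing locus in $\varphi^{-1}U\times F$. Let $W\subset X^{ss}\times F$ be the union of these loci, over all $U$ and $f$. Their affine quotients glue to an affine surjection
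$$
\psi:W\longrightarrow Z:=\Proj_Y(\varphi_*\OO_{X^{ss}}\otimes R)^N .
$$
Since $N$ is normal, $G$ preserves the sheaf of $N$-invariants. Hence $W$ is $G$-invariant, $H$ acts on $Z$, and $\psi$ is equivariant. Let $p$ and $\sigma$ be the projections.

(a) The map $p$ is smooth because $W$ is open in $X^{ss}\times F$. The map $\sigma$ is proper because $(A\otimes R)^N$ is a finitely generated graded algebra whose part of degree zero is $A^N$.

(b) Let $x\in X^s$ and choose $U$ containing $\varphi(x)$. Take a non-zero section of a positive power of $M$ and multiply together its translates under the finite group $N_x$. The result is a non-zero $N_x$-invariant $s\in R_k$ with $k>0$, and $nx\mapsto ns$ is an element of $(\OO(Nx)\otimes R_k)^N$. The orbit $Nx$ is closed in $\Spec A$, so by exactness this element lifts to $(A\otimes R_k)^N$. Thus $W$ meets $\{x\}\times F$. In particular $W$ and $Z$ are non-empty, and so are varieties. The closed set $\sigma(Z)$ contains the dense set $\varphi(X^s)$, and hence equals $Y$.

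(c) We claim that no non-trivial torus $S\subset N$ fixes a point $w\in W$. Suppose one does. We are free to translate $w$, and conjugate $S$, by any element of $G$. So we may assume first that $w=(x,o)$, which forces $S\subset B$, and then, conjugating within $B$, that $S\subset T$. Now $S_x$ contains $S$, so it is non-trivial, and it too fixes $w$. By the definition of $W$ some $f\in(A\otimes R_k)^N$ with $k>0$ is non-zero at $w$. The value $f(w)$ is an $S_x$-fixed vector in a line on which $S_x$ acts by $\chi^k$. As the character group of a torus is torsion free, this contradicts (\ref{generic}).

A closed $N$-orbit in $W$ is affine, because $W$ is covered by invariant affine open sets. Its stabilisers are therefore reductive. By the claim they contain no non-trivial torus, so they are finite. Hence every closed orbit has dimension $\dim N$. A non-closed orbit would have a closed orbit of smaller dimension in its boundary, which is impossible. So all orbits are closed, all stabilisers are finite, and $\psi$ is a geometric quotient.
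\end{proof}

\begin{example}
When $G$ is a torus, $F$ is a point and we have just perturbed the linearisation by a character. No such perturbation is available for $G=N=SL_2$ acting on the projective space of binary forms of degree $2m\geq4$. Here $F=\pp^1$, and $W$ consists of a semistable form together with a point of $\pp^1$ which is not a root of multiplicity $m$. The marked point breaks the $\cc^*$ symmetry of the form $u^mv^m$.
\end{example}

Define $\kappa$ to be the composite in $\D_H(Y)$
\begin{equation}
\label{kappa}
Q\varphi_*\I_G(X^{ss})\longrightarrow Q(\varphi p)_*\I_G(W)=\sigma_*Q\psi_*\I_G(W)\cong\sigma_*\I_H(Z)\longrightarrow\I_H(Y).
\end{equation}
The first arrow comes from (\ref{smooth}) applied to $p$, the isomorphism from Theorem \ref{finite}, and the last arrow from Lemma \ref{proper} applied to $\sigma$. Each is unital, so $\kappa$ is unital.

\begin{theorem}[Woolf]
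\label{main}
There exist unital morphisms
$$
\I_H(Y)\stackrel{\lambda}{\longrightarrow}Q\varphi_*\I_G(X^{ss})\stackrel{\kappa}{\longrightarrow}\I_H(Y),
$$
and any two such morphisms satisfy $\kappa\lambda=\id$. In particular $\IC_H(X^{ss}\git N)[\dim N]$ is a direct summand of $Q\varphi_*\IC_G(X^{ss})$.
\end{theorem}

\begin{proof}
Existence is given by (\ref{lambda}) and (\ref{kappa}). An endomorphism of the intersection complex $\I_H(Y)$ is determined by its restriction to the smooth locus, which is connected, and so is a scalar. Since $\kappa\lambda$ fixes the class $1$, this scalar is $1$. For the last statement shift by $\dim X$, which equals $\dim Y+\dim N$ because there are stable points.
\end{proof}

The theorem holds for every unital $\kappa$, so it also covers the projections considered in \cite{wo}. These are attached to \emph{$N$-stable resolutions}. Such a resolution consists of a proper birational $G$-map $\rho:X'\to X$ and a $G$-invariant open set $W'\subset\rho^{-1}(X^{ss})$, subject to two conditions. Every point of $W'$ must be stable for the restriction to $W'$ of some fixed ample $G$-linearised bundle on $X'$, and the induced map $W'\git N\to Y$ must be proper and birational.

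\begin{corollary}
\label{cor}
The morphism $\lambda$ embeds $\IH^*_H(X^{ss}\git N)$ as a direct summand of $\IH^*_G(X^{ss})$. Every $N$-stable resolution gives rise to a left inverse of $\lambda$, and hence to a projection onto this summand.
\end{corollary}

\begin{proof}
For the first assertion apply $\hh^*$ to Theorem \ref{main}. Given a stable resolution, apply Lemma \ref{proper} to $\rho^{-1}(X^{ss})\to X^{ss}$ and then restrict to $W'$. This yields a unital morphism $\I_G(X^{ss})\to(\rho|_{W'})_*\I_G(W')$. Use it for the first arrow of (\ref{kappa}), with $W'$ and $W'\git N$ in place of $W$ and $Z$. Stability ensures that Theorem \ref{finite} applies to $W'$, and Lemma \ref{proper} applies to $W'\git N\to Y$. The composite is unital, so it is a left inverse of $\lambda$.
\end{proof}

The morphisms which Woolf attaches to a stable resolution restrict to the natural isomorphisms over dense open sets. They are therefore unital, and Theorem \ref{main} applies to each of his choices. At no point have we needed to know that a stable resolution exists.

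\begin{remark}
Apart from fixing the shift $\dim N$, stable points were used only in part (b) of Proposition \ref{square}, and one more step removes the need for them. Assume only that $X^{ss}\neq\emptyset$. Embed $G$ in some $SL_r$ and let it act by left multiplication on the projective space $P$ of $r\times r$ matrices. Forming the relative quotient with $(P,\OO(1))$ in place of $(F,M)$ gives maps $W_1\to Z_1\to Y$. The determinant is an invariant section, so $X^{ss}\times PGL_r$ lies in $W_1$ and is the preimage of an open subset of $Z_1$. All its points have finite stabilisers, so their orbits are closed in $W_1$. Thus the proper map $Z_1\to Y$ is onto, and the proof of Proposition \ref{square} applies with $W_1\to Z_1$ in place of $\varphi$. Stacking the two squares proves the proposition for $\varphi$. Theorem \ref{main} follows, with $\dim N$ replaced by $\dim X-\dim Y$.
\end{remark}

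\end{document}
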